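\documentclass[reqno,centertags,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\bbR}{{\mathbb{R}}}
\newcommand{\bbT}{{\mathbb{T}}}
\newcommand{\calP}{{\mathcal P}}
\newcommand{\calI}{{\mathcal I}}
\newcommand{\calD}{{\mathcal D}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Dissipation Enhancement at the Optimal Rate]
{Dissipation Enhancement at the Optimal Rate:\\ A Characterization of Smooth Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $u$ be a smooth, time-periodic, incompressible flow on $\bbT^2$. The solutions of
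\[
\phi^A_t + Au(x,At)\cdot\nabla\phi^A=\Delta\phi^A
\]
cannot all relax to their averages in a time shorter than $cA^{-1}\log A$. We determine which flows attain this order. They are exactly those that stretch every disc of radius $\rho$ to a fixed size within $O(|\log\rho|)$ periods, and whose non-empty periodic open sets are all dense. No rate of mixing is assumed. The characterization follows from a theorem that holds for every smooth flow: except during $O(\log A)$ periods, any solution is close to a step function on the set of exponentially unstable trajectories. We also obtain a characterization of steady flows on $\bbT^3$, for solutions averaged over one turnover time.
\end{abstract}

\maketitle

\section{Introduction}\label{S1}

This paper is about how quickly a strong incompressible flow can bring a diffusing substance to equilibrium. The model is the passive scalar equation
\begin{equation}\label{1.1}
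\phi^A_t + Au(x,At)\cdot\nabla\phi^A=\Delta\phi^A,\qquad \phi^A(x,0)=\phi_0(x)
\end{equation}
on the torus $\bbT^2$. The vector field $u$ is $C^\infty$, divergence-free, and 1-periodic in time, and its amplitude $A$ is large. We measure the effect of the flow by the {\it dissipation time} $\tau_A$, the first time at which every mean-zero solution has lost half of its $L^2$ norm.

The qualitative theory is complete. Constantin, Kiselev, Ryzhik, and Zlato\v s \cite{CKRZ} proved that a steady flow on a compact manifold has $\tau_A\to0$ if and only if it has no non-constant $H^1$ eigenfunctions. Kiselev, Shterenberg, and Zlato\v s \cite{KSZ} extended this to time-periodic flows. Zlato\v s \cite{Zla} characterized the steady periodic flows that enhance dissipation on $\bbR^2$ by one geometric and one spectral condition. He also showed that for an arbitrary flow on the torus, solutions spend most of their time near the span of the $H^1$ eigenfunctions.

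These results give no rate. Every smooth flow satisfies
\begin{equation}\label{1.2}
\tau_A\ge cA^{-1}\log A
\end{equation}
for large $A$ (see \cite{MD,Sei}, or \eqref{6.2} below). Upper bounds of nearly this order have been derived from quantitative mixing. Feng and Iyer \cite{FI} and Coti Zelati, Delgadino, and Elgindi \cite{CZDE} showed that exponential mixing implies $\tau_A\le CA^{-1}\log^2A$. The order in \eqref{1.2} is attained by certain random flows \cite{BBP}, by a time-periodic Lipschitz flow \cite{ELM}, and by contact Anosov flows \cite{TZ}. For steady flows, Wei \cite{Wei} showed that bounds on $\tau_A$ are equivalent to bounds on the resolvent of $-\Delta+Au\cdot\nabla$. We refer to \cite{CZCIM} for a survey.

Our question is the quantitative version of the one in \cite{CKRZ,KSZ,Zla}. Which flows satisfy
\begin{equation}\label{1.3}
\tau_A\le CA^{-1}\log A\,?
\end{equation}
There are two evident obstructions. An open set that is not dense may return to itself periodically, or a small disc may stay small for too long. Theorem \ref{T.2.2} says that there are no others. As far as we know, no necessary and sufficient condition for \eqref{1.3} in terms of the trajectories of $u$ was previously available. The condition only asks that each small disc contain one pair of points that separate quickly. It involves no invariant cones and no rate of decay of correlations.

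The characterization is a consequence of Theorem \ref{T.2.3}, which applies to all smooth flows and is a counterpart, on the time scale \eqref{1.3}, of the result from \cite{Zla} on arbitrary flows. It says that a solution can survive longer than this only by being constant on finitely many mixing regions, or by living on trajectories with a small finite-time Lyapunov exponent. The role of such trajectories has long been discussed in the physics literature \cite{AFOG,HV}.

The difficulty is that $\phi_0$ may depend on $A$. It may be concentrated on a set whose area is a negative power of $A$, and statements about almost every trajectory say nothing about such a set. There the flow can fold material curves sharply and undo its own stretching. We deal with this by following a single short segment on which the solution is nearly constant. Yomdin's method \cite{Yom} shows that pieces of the segment are long and smooth for a positive fraction of the time. We use it in the way Burguet \cite{Bur} did to construct SRB measures (see also \cite{BCS}). A limit of such pieces is crossed by a positive-area family of stable manifolds \cite{Pes}, and the solution must be nearly constant on this whole family. Hence it has a non-zero weak limit, and the problem becomes compact.

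Two things are not achieved here. We do not decide whether a smooth time-periodic flow on $\bbT^2$ satisfying \eqref{1.3} exists. To our knowledge this is open, as is the existence of an exponentially mixing one (see \cite{EZ,CZCIM}). Theorem \ref{T.2.2} turns it into a question about trajectories alone. For steady flows on $\bbT^3$, where examples are known \cite{JZ}, our characterization concerns solutions averaged over a time interval of length $O(A^{-1})$.

In Section \ref{S2} we state the results in two dimensions. Section \ref{S3} constructs the long curves, and Section \ref{S4} proves the underlying theorem on transport without diffusion. Sections \ref{S5} and \ref{S6} contain the proofs of Theorems \ref{T.2.2} and \ref{T.2.3}, and Section \ref{S7} treats steady flows in three dimensions.

\section{Statements of the Main Results}\label{S2}

We write $\|\cdot\|$ for the $L^2$ norm and for operator norms, and $|E|$ for the Lebesgue measure of $E$. Let $X_t$ be the flow map of $u$, given by $\frac d{dt}X_t(x)=u(X_t(x),t)$ and $X_0(x)=x$. We let
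\[
f\equiv X_1,\qquad U_t\psi\equiv\psi\circ X_t^{-1},\qquad U\equiv U_1.
\]
Thus $f$ is an area-preserving diffeomorphism and $U$ is unitary on $L^2$. For $\chi>0$ and a positive integer $N$, let
\begin{equation}\label{2.1}
\Omega(\chi,N)\equiv\Big\{x \,\Big|\, \max_{0\le j\le N}\|Df^j(x)\|\ge e^{\chi N}\Big\}.
\end{equation}

\begin{definition}\label{D.2.1}
The flow {\it stretches balls in logarithmic time} if there are $\eps_0,C>0$ such that every ball $B$ of radius $\rho\le\frac12$ satisfies $\diam f^j(B)\ge\eps_0$ for some $0\le j\le C|\log\rho|$.
\end{definition}

Here is our main result.

\begin{theorem}\label{T.2.2}
For a smooth, time-periodic, incompressible flow $u$ on $\bbT^2$, the following three properties are equivalent.
\begin{enumerate}
\item[(i)] There is $C$ such that $\tau_A\le CA^{-1}\log A$ for all large $A$.
\item[(ii)] There is $\chi>0$ such that $\Omega(\chi,N)=\bbT^2$ for all large $N$, and $U$ has no non-constant eigenfunctions in $L^2(\bbT^2)$.
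\item[(iii)] The flow stretches balls in logarithmic time, and every non-empty open set that is invariant under some iterate of $f$ is dense.
\end{enumerate}
\end{theorem}

{\it Remarks.} 1. By interpolation, (i) is unchanged if $\tau_A$ is defined using the $L^p$ norm with any $p\in(1,\infty)$.
\smallskip

2. Condition (iii) mentions neither area nor derivatives. So among smooth flows, (i) is preserved by any bi-H\"older conjugacy of the period maps.
\smallskip

3. The proof shows that (i) forces $f$ to be Bernoulli, and in particular mixing. In contrast, $\tau_A\to0$ does not even imply weak mixing \cite{CKRZ}.
\smallskip

4. The proofs apply without change if at the end of each period the scalar is also rearranged by a fixed smooth area-preserving diffeomorphism. Then $f$ can be any such diffeomorphism of $\bbT^2$, and Anosov maps are examples satisfying (i)--(iii).
\smallskip

To describe what happens for a general flow, we recall a theorem of Pesin \cite{Pes}. The Lyapunov exponent $\lambda(x)\equiv\lim_{j\to\infty}j^{-1}\log\|Df^j(x)\|$ exists almost everywhere. The set $H\equiv\{\lambda>0\}$ is, up to a null set, a union of at most countably many disjoint sets of positive area, which $f$ permutes in finite cycles. The return map to each of them is Bernoulli, and $\lambda$ is constant on each. We call these sets the {\it components} of $H$. Let $P_\chi$ be the orthogonal projection onto the span of the characteristic functions of the components on which $\lambda\ge\chi$. There are finitely many of these (see \cite{Bur}, or Section \ref{S4}).

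\begin{theorem}\label{T.2.3}
Let $u$ be any smooth, time-periodic, incompressible flow on $\bbT^2$, and let $\chi,\delta>0$. There are $K,C>0$ such that the following holds for all large $A$, with $N\equiv\lceil K\log A\rceil$. If $\|\phi_0\|\le1$, then
\begin{equation}\label{2.2}
\big\|(I-P_\chi)\phi^A(\cdot,j/A)\big\|_{L^2(\Omega(\chi,N))}\le\delta
\end{equation}
for all but at most $C\log A$ integers $j\ge0$.
\end{theorem}

{\it Remarks.} 1. The theorem applies in particular to eigenfunctions of the period map of \eqref{1.1}. If such an eigenfunction decays at a rate $o(A/\log A)$, then it is nearly a step function on $\Omega(\chi,N)$.
\smallskip

2. The restriction to $\Omega(\chi,N)$ is necessary. Near any point outside this set there is a datum that survives for $N$ periods when $A\ge e^{15\chi N}$ (see Section \ref{S6}).
\smallskip

When $f$ is Bernoulli, the slow trajectories determine the dissipation time at every rate. Such flows exist by a construction of Katok \cite{Kat}. Let $\calP^A_t$ be the solution operator of \eqref{1.1}, and let $\|\calP^A_t\|_0$ be its norm on the mean-zero functions in $L^2$.

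\begin{corollary}\label{C.2.4}
Assume that $\bbT^2$ is a single component with exponent $\lambda>\chi>0$, and let $\delta>0$. Take $C$ and $N$ from Theorem \ref{T.2.3} and let $S\equiv\bbT^2\setminus\Omega(\chi,N)$. Then for all large $A$ and all $t\ge0$,
\[
\big\|\calP^A_{t+CA^{-1}\log A}\big\|_0-\delta\le\big\|\calP^A_t\big\|_{L^2(S)\to L^2(\bbT^2)}\le\big\|\calP^A_t\big\|_0+\delta .
\]
\end{corollary}

Both theorems rest on an uncertainty principle for transport without diffusion. It says that a function cannot consist of low frequencies both before and after a long stretch of chaotic advection. Let $Q_R$ be the projection onto the Fourier modes with $|k|\le R$.

\begin{theorem}\label{T.2.5}
Let $f$ be a smooth area-preserving diffeomorphism of $\bbT^2$ and $U\psi\equiv\psi\circ f^{-1}$. For any $\chi,\delta>0$ there is $\eta>0$ with the following property. If $N\ge1/\eta$, $R=e^{\eta N}$, $\|\psi\|\le1$, and
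\begin{equation}\label{2.3}
\|(I-Q_R)\psi\|\le\eta,\qquad\|(I-Q_R)U^{2N}\psi\|\le\eta,
\end{equation}
then $\|(I-P_\chi)\psi\|_{L^2(\Omega(\chi,N))}\le\delta$.
\end{theorem}

\section{Long Curves}\label{S3}

In this section $f$ is any smooth diffeomorphism of $\bbT^d$. The two lemmas below are versions of the reparametrization lemma and of the geometric times of \cite{Bur}. We include the proofs because we need them for very short segments and finite times.

A {\it curve} is a smooth map $\gamma:[0,1]\to\bbT^d$ with $\gamma'\ne0$, and its {\it size} is $\|\gamma'\|_\infty$. For an interval $I\subseteq[0,1]$, we let $\gamma_I$ be the composition of $\gamma$ with the increasing affine map of $[0,1]$ onto $I$. Given $r\ge3$, we call $\gamma$ {\it tame} if
\[
\max_{2\le s\le r}\|\gamma^{(s)}\|_\infty\le\tfrac12\min|\gamma'|.
\]
Then $\|\gamma'\|_\infty\le\frac32\min|\gamma'|$, and each $\gamma_I$ is also tame.

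\begin{lemma}\label{L.3.1}
Let $g$ be a smooth diffeomorphism with $\|Dg^{\pm1}\|_\infty\le G$ and $G\ge e$. There is $\eps=\eps(g,r)\in(0,\frac14)$ such that for any tame $\gamma$ of size at most $\eps$, the interval $[0,1]$ splits into at most $C_rG^{2/(r-1)}\log G$ intervals $J$ with $(g\circ\gamma)_J$ tame. The constant $C_r$ depends only on $r$ and $d$.
\end{lemma}

\begin{proof}
Let $\ell$ be the size of $\gamma$ and $w\equiv(g\circ\gamma)'$. Then $\ell/2G\le|w|\le G\ell$. If $\eps$ is small, the chain rule gives
\[
\|w^{(r-1)}\|_\infty\le\tfrac12G\ell+C(g,r)\ell^2\le G\ell .
\]
Cut $[0,1]$ into $\lceil(4G^2)^{1/(r-1)}\rceil$ equal intervals. Their length $h$ satisfies
\begin{equation}\label{3.1}
h^{r-1}\|w^{(r-1)}\|_\infty\le\tfrac12\min|w|.
\end{equation}
So on each of them, a Taylor polynomial $q$ of $w$ of degree $r-2$ satisfies $\frac12|w|\le|q|\le\frac32|w|$. Unless $|q|$ is constant, cut again at the points where $|q|$ is a power of 2. Since $|q|^2$ is a polynomial of degree less than $2r$, there are at most $Cr\log G$ such points. On each resulting interval $J$ we have $\max_J|w|\le6\min_J|w|$. Interpolation between this bound and \eqref{3.1} yields
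\[
|J|^s\|w^{(s)}\|_{L^\infty(J)}\le C_r'\min_J|w|\qquad\text{for $1\le s\le r-1$}.
\]
Cutting $J$ into $\lceil2C_r'\rceil$ equal parts now makes all the pieces tame.
\end{proof}

\begin{lemma}\label{L.3.2}
For each $\chi>0$ there are integers $r\ge3$ and $p\ge1$ and numbers $\eps,\theta\in(0,\frac14)$ such that the following holds for all large $N$. Let $g\equiv f^p$ and $m\equiv\lfloor N/p\rfloor$, and let $\sigma(t)\equiv x+te^{-\chi N/4}v$ with $x\in\bbT^d$ and $|v|=1$. Then there are families $\calI_1,\dots,\calI_m$, each consisting of non-overlapping subintervals of $[0,1]$, with these properties.
\begin{enumerate}
\item[(a)] If $I\in\calI_k$, then $\gamma\equiv(g^k\circ\sigma)_I$ is tame and has size in $[\eps/3,\eps]$. Moreover, $g^{-i}\circ\gamma$ has size at most $2^{-\theta i}$ for $0\le i\le k$.
\item[(b)] Outside a set of measure at most $e^{-\chi N/4}$, each $t\in[0,1]$ with
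\begin{equation}\label{3.2}
\max_{0\le j\le N}|Df^j(\sigma(t))v|\ge\tfrac12e^{\chi N}
\end{equation}
belongs to an interval of $\calI_k$ for at least $\theta m$ values of $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\Lambda\ge1$ with $\|Df^{\pm1}\|_\infty\le e^\Lambda$, and let $G\equiv e^{\Lambda p}$ and $Y\equiv C_rG^{2/(r-1)}\log G$. Choosing first $r$ large, then $p$ large, and then $\theta$ small, we arrange that
\begin{equation}\label{3.3}
2Y(2G)^{2\theta}\le e^{\chi p/4}.
\end{equation}
Let $\eps$ be given by Lemma \ref{L.3.1}.

We construct nested partitions $\calD_k$ of $[0,1]$ such that $(g^k\circ\sigma)_I$ is tame and of size at most $\eps$ for all $I\in\calD_k$. Let $\calD_0\equiv\{[0,1]\}$. Split each element of $\calD_{k-1}$ into at most $Y$ intervals $J$ by Lemma \ref{L.3.1}, and let $s\le G\eps$ be the size of $(g^k\circ\sigma)_J$. If $s\le\eps$, put $J$ in $\calD_k$. Otherwise cut $J$ into $\lceil s/\eps\rceil\in[2,2G]$ equal parts, put these in $\calD_k$, and call them {\it long}. The curve of a long interval has size in $[\eps/3,\eps]$, and the interval has at most half the length of its parent.

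Let $\ell_k(t)$ be the number of $i\le k$ for which the element of $\calD_i$ containing $t$ is long. An interval has at most $2GY$ long children and at most $Y$ others. So for $k\le m$, the number of elements of $\calD_k$ on which $\ell_k\le2\theta m$ is at most
\[
(2Y)^m(2G)^{2\theta m}\le e^{\chi N/4}.
\]
If $t$ satisfies \eqref{3.2}, then $|Dg^k(\sigma(t))v|\ge e^{\chi N}/2G$ for some $k\le m$. The element of $\calD_k$ containing $t$ then has length at most $2Ge^{-3\chi N/4}$. Hence the set of $t$ satisfying both \eqref{3.2} and $\ell_m(t)\le2\theta m$ has measure at most $2G(m+1)e^{-\chi N/2}\le e^{-\chi N/4}$.

Now let $\calI_k$ consist of those elements of $\calD_k$ on which
\[
\ell_k-\theta k>\ell_{k'}-\theta k'\qquad\text{for all $0\le k'<k$}.
\]
The sequence $\ell_k(t)-\theta k$ starts at 0 and has increments less than 1. If $\ell_m(t)>2\theta m$, it therefore sets at least $\theta m$ records, which proves (b). Each $I\in\calI_k$ is long, and $\ell_k-\ell_{k-i}\ge\theta i$ on $I$. So the length of $I$ is at most $2^{-\theta i}$ times that of its ancestor in $\calD_{k-i}$, and (a) follows.
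\end{proof}

\section{The Inviscid Result}\label{S4}

We now prove Theorem \ref{T.2.5}. We need two facts from smooth ergodic theory about a smooth volume-preserving diffeomorphism $f$ of $\bbT^d$. A point is {\it regular} for $f^p$ if the conclusions of the two-sided Oseledets theorem hold there. Such points have full measure for every $f^p$-invariant probability measure. Two points are {\it asymptotic} if the distance between their forward iterates decays exponentially.
\smallskip

(P1) Let $\Sigma$ be a $C^2$ embedded $(d-1)$-dimensional disc. Assume that almost every point of $\Sigma$ is regular for $f^p$, and that the tangent space of $\Sigma$ there is the sum of the Oseledets spaces with non-negative exponents. Then there are $W\subseteq H$ with $|W|>0$ and $C,\beta>0$ such that for every $\Sigma'$ sufficiently $C^2$-close to $\Sigma$, there is a measurable map $\pi:W\to\Sigma'$ with
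\begin{equation}\label{4.1}
\dist(f^j(y),f^j(\pi(y)))\le Ce^{-\beta j},\qquad\int_W\zeta\circ\pi\le C\int_{\Sigma'}\zeta
\end{equation}
for all $y\in W$, $j\ge0$, and $\zeta\ge0$.
\smallskip

This is the absolute continuity of the stable lamination (\cite{Pes,PS}, \cite[Section 8.6]{BP}). To obtain this form, take a density point $z$ of the intersection of $\Sigma$ with a Pesin set. The local stable manifolds through the points of this intersection near $z$ are uniformly contracted and cross all discs close to $\Sigma$. The holonomy between two such discs has Jacobian bounded above and below. Small translates of $\Sigma$ in the stable direction at $z$ foliate a neighborhood of $z$. We let $W$ be the part of the lamination in this neighborhood and apply Fubini's theorem.
\smallskip

(P2) Suppose that a measurable function takes equal values at any two asymptotic points of a set of full measure. Then it is measurable with respect to the Pinsker $\sigma$-algebra \cite[Theorem B]{LY}. In particular, it is constant on any set that is invariant and Bernoulli for an iterate of $f$.

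\begin{proposition}\label{P.4.1}
Let $d=2$, $\|\psi_n\|\le1$, $N_n\to\infty$, and $\log R_n=o(N_n)$. Assume that
\begin{equation}\label{4.2}
\|(I-Q_{R_n})\psi_n\|+\|(I-Q_{R_n})U^{2N_n}\psi_n\|\to0,
\end{equation}
and that $\int_E\psi_n\to0$ for every component $E$ of $H$. Then $\|\psi_n\|_{L^2(\Omega(\chi,N_n))}\to0$ for each $\chi>0$.
\end{proposition}

\begin{proof}
We may assume that the $\psi_n$ are real, and we pass to subsequences without comment. If the conclusion fails, there are $\alpha>0$ and a coordinate vector $v$ such that
\[
\int_{\Omega_n}\psi_n^2\ge2\alpha,\qquad\text{where}\quad\Omega_n\equiv\Big\{x\,\Big|\,\max_{0\le j\le N_n}|Df^j(x)v|\ge\tfrac12e^{\chi N_n}\Big\}.
\]
Let
\begin{equation}\label{4.3}
F_n\equiv Q_{R_n}\psi_n,\qquad\tilde F_n\equiv Q_{R_n}U^{2N_n}\psi_n,\qquad G_{n,j}\equiv\tilde F_n\circ f^{2N_n-j}.
\end{equation}
The Lipschitz constants of $F_n$ and $\tilde F_n$ are at most $CR_n^{1+d/2}=e^{o(N_n)}$. We also have $G_{n,j}\circ f^j=G_{n,0}$, and \eqref{4.2} gives
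\begin{equation}\label{4.4}
\|F_n-\psi_n\|\to0,\qquad\sup_j\|G_{n,j}-U^j\psi_n\|\to0.
\end{equation}

{\it Step 1: choice of a segment.} Let $\sigma_x(t)\equiv x+te^{-\chi N_n/4}v$ and
\[
a_n(x)\equiv\big|\{t\in[0,1]\,|\,\sigma_x(t)\in\Omega_n\}\big|,\qquad b_n(x)\equiv\int_0^1|G_{n,0}(\sigma_x(t))-F_n(x)|^2\,dt.
\]
The oscillation of $F_n$ on these segments tends to zero uniformly. Hence \eqref{4.4} shows that for large $n$ we have $\int a_nF_n^2\ge\alpha$ and $\int b_n\le\beta_n$, with some $0<\beta_n\to0$. So there is $x_n$ at which
\begin{equation}\label{4.5}
a_nF_n^2\ge\frac\alpha3\Big(1+F_n^2+\frac{b_n}{\beta_n}\Big).
\end{equation}
Let $\sigma_n\equiv\sigma_{x_n}$ and $c_n\equiv F_n(x_n)$. Since $a_n\le1$, we obtain $c_n^2\ge\alpha/3$, $a_n(x_n)\ge\alpha/3$, and $b_n(x_n)/c_n^2\to0$. In particular,
\begin{equation}\label{4.6}
D_n(t)\equiv\Big(\frac12-\frac{G_{n,0}(\sigma_n(t))}{c_n}\Big)_+^2\qquad\text{satisfies}\qquad\int_0^1D_n\,dt\le\omega_n^2
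\end{equation}
with some $0<\omega_n\to0$.

{\it Step 2: a limiting curve.} Apply Lemma \ref{L.3.2} to $\sigma_n$, with $m=m_n$. From its families $\calI_k$ discard all intervals with $k\le\sqrt{m}$, and all those with $\int_ID_n>\omega_n|I|$. For each $k$ the latter have total length at most $\omega_n$. Using the remaining intervals, define
\[
\nu_n\equiv\frac1m\sum_{k=1}^m\sum_{I\in\calI_k}|I|\,\delta_{(g^k\circ\sigma_n)_I},\qquad\mu_n\equiv\frac1m\sum_{k=1}^m(g^k\circ\sigma_n)_*dt .
\]
By Lemma \ref{L.3.2}(a), the $\nu_n$ are measures on a fixed compact set of embedded curves in the $C^2$ topology. By Lemma \ref{L.3.2}(b), their masses lie in $[\theta\alpha/4,1]$ for large $n$. We may assume that $\nu_n\to\nu\ne0$ and $\mu_n\to\mu$ weakly. Then $\mu$ is a $g$-invariant probability measure and
\[
\int(\gamma_*dt)\,d\nu(\gamma)\le\mu .
\]
So there is a curve $\gamma$ in the support of $\nu$ such that $\gamma(t)$ is regular for $g$ for almost every $t$. It is the $C^2$ limit of curves $\gamma_n=(g^{k_n}\circ\sigma_n)_{I_n}$ in the supports of the $\nu_n$. Since $k_n\to\infty$, Lemma \ref{L.3.2}(a) shows that $\gamma'(t)$ is exponentially contracted by the iterates of $g^{-1}$. At a regular point it therefore spans an Oseledets space with a positive exponent. The other exponent is negative because $f$ preserves area. Thus (P1) applies to $\Sigma=\gamma$. It provides a set $W$, independent of $n$, and maps $\pi_n:W\to\gamma_n$ for large $n$.

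{\it Step 3: the solution is large on $W$.} Let $j_n\equiv pk_n\le N_n$ and $G_n\equiv G_{n,j_n}$. Since $I_n$ was not discarded,
\[
\int_0^1\Big(\frac12-\frac{G_n(\gamma_n(t))}{c_n}\Big)_+^2dt=\frac1{|I_n|}\int_{I_n}D_n\,dt\le\omega_n .
\]
Next, $2N_n-j_n\ge N_n$ and the first bound in \eqref{4.1} give
\[
\sup_W|G_n-G_n\circ\pi_n|\le Ce^{o(N_n)}e^{-\beta N_n}\to0 .
\]
The second bound in \eqref{4.1} now shows that $(\frac12-G_n/c_n)_+\to0$ in $L^2(W)$. Therefore
\begin{equation}\label{4.7}
\liminf_{n\to\infty}\Big|\int_WG_n\Big|\ge\frac{|W|}2\sqrt{\frac\alpha3}>0 .
\end{equation}

{\it Step 4: the weak limit.} We finish with the version of Hopf's argument from \cite{Cou}. Let $G_n\to w$ weakly in $L^2$. If $x$ and $y$ are asymptotic, then $G_n(x)-G_n(y)\to0$ as in Step 3. By the Banach--Saks theorem, a sequence of Ces\`aro means of a subsequence of $G_n$ converges to $w$ almost everywhere. So (P2) shows that $w$ is constant on each component $E$. By \eqref{4.4},
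\[
\int_Ew=\lim_{n\to\infty}\int_EU^{j_n}\psi_n=\lim_{n\to\infty}\int_{f^{-j_n}(E)}\psi_n=0,
\]
because the sets $f^{-j}(E)$ range over finitely many components. Hence $w=0$ on $H\supseteq W$, contradicting \eqref{4.7}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T.2.5}]
For almost every $x$ we have
\begin{equation}\label{4.8}
\frac1N\max_{0\le j\le N}\log\|Df^j(x)\|\to\lambda(x).
\end{equation}
We first check that $P_\chi$ has finite rank. Otherwise, let $\psi_n$ be the normalized characteristic functions of distinct components $E_n$ with $\lambda\ge\chi$. Each has a finite orbit under $U$, so we can choose $R_n$ such that \eqref{4.2} holds for any $N_n$. By \eqref{4.8} we can then choose $N_n\ge n\log R_n$ with $N_n\to\infty$ such that $\Omega(\chi/2,N_n)$ covers half of $E_n$. This contradicts Proposition \ref{P.4.1}.

Assume now that the theorem fails for $\eta_n\to0$, with some $N_n$ and $\psi_n$. Then \eqref{4.2} holds with $R_n\equiv\max\{e^{\eta_nN_n},N_n\}$. We may assume that $\psi_n\to\psi$ weakly. Let $P\psi$ be equal to the average of $\psi$ on each component, and to zero outside $H$. It is an $L^2$ limit of functions with finite orbits, so its orbit under $U$ is precompact. Since $R_n\to\infty$, Proposition \ref{P.4.1} applies to $\frac12(\psi_n-P\psi)$. Write
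\[
(I-P_\chi)\psi_n=(\psi_n-P\psi)+(P-P_\chi)\psi+P_\chi(\psi-\psi_n).
\]
The first term tends to zero in $L^2(\Omega(\chi,N_n))$ by the proposition. So does the second by \eqref{4.8}, because it is supported where $\lambda<\chi$. So does the third, because $P_\chi$ has finite rank. This is a contradiction.
\end{proof}

\section{Proof of Theorem \ref{T.2.2}: Part I}\label{S5}

In this section we prove Theorem \ref{T.2.3} and deduce that (ii) implies (i) in Theorem \ref{T.2.2}. From now on $\kappa\equiv A^{-1}$ and $\phi(t)\equiv\phi^A(\cdot,t/A)$, so that
\begin{equation}\label{5.1}
\phi_t+u\cdot\nabla\phi=\kappa\Delta\phi .
\end{equation}
We first show that a solution which loses little energy is close to a solution of the transport equation. The point is that the estimate contains no factor growing with $t$. The proof averages the equation in Lagrangian coordinates, as is done for fixed times in \cite{Kro,SKJ}. It works in any dimension.

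\begin{lemma}\label{L.5.1}
There is $c>0$ such that for all small $\kappa$, all $0<t\le c|\log\kappa|$, and $\|\phi_0\|\le1$,
\[
\|\phi(t)-U_t\phi_0\|\le\big(\|\phi_0\|^2-\|\phi(t)\|^2\big)^{1/2}+3\kappa^{1/8}.
\]
\end{lemma}

\begin{proof}
We may assume that $\phi_0$ is smooth. The function $w(s)\equiv\phi(s)\circ X_s$ solves
\begin{equation}\label{5.2}
w_s=\kappa\nabla\cdot(a\nabla w),\qquad w(0)=\phi_0,
\end{equation}
with $a\equiv(DX_s)^{-1}(DX_s)^{-T}$. For $s\le t$ we have
\begin{equation}\label{5.3}
\Theta^{-1}\le a\le\Theta,\qquad\|a(\cdot,s)\|_{C^2}\le\Theta,\qquad\text{where }\Theta\equiv Ce^{Ct}.
\end{equation}
Let $b(x,s)\equiv\int_0^sa(x,s')\,ds'$ and
\[
k_s(x,z)\equiv\frac{\exp\big(-z\cdot b(x,s)^{-1}z/4\kappa\big)}{\sqrt{\det(4\pi\kappa b(x,s))}},\qquad\tilde w(x,s)\equiv\int_{\bbR^d}k_s(x,x-y)\phi_0(y)\,dy .
\]
Then $\tilde w(s)\to\phi_0$ as $s\to0$, and $\partial_sk_s=\kappa\sum_{i,j}a_{ij}\partial_{z_i}\partial_{z_j}k_s$. So when $\partial_s-\kappa\nabla\cdot a\nabla$ is applied to $k_s(x,x-y)$, the terms with two $z$-derivatives cancel. Since $b/s$ also satisfies \eqref{5.3}, what remains is bounded by
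\[
C\Theta^C\big(\kappa+\sqrt{\kappa/s}\,\big)(\kappa s)^{-d/2}\exp\big(-|x-y|^2/8\Theta\kappa s\big).
\]
The evolution \eqref{5.2} is a contraction on $L^2$. Young's inequality and Duhamel's formula therefore give
\[
\|w(t)-\tilde w(t)\|\le C\Theta^C\big(\kappa t+\sqrt{\kappa t}\,\big)\le\tfrac12\kappa^{1/4},
\]
provided $c$ and $\kappa$ are small.

The same argument applies with $a$ replaced by its average $b(x,t)/t$, and this does not change $\tilde w(t)$. The solution operator of the averaged equation at time $t$ is a self-adjoint operator $B$ with $0\le B\le I$. Hence $\|w(t)-B\phi_0\|\le\kappa^{1/4}$. From $(I-B)^2\le I-B^2$ we get
\[
\|\phi_0-B\phi_0\|^2\le\|\phi_0\|^2-\|B\phi_0\|^2\le\|\phi_0\|^2-\|w(t)\|^2+2\kappa^{1/4}.
\]
Since $\phi(t)=U_tw(t)$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T.2.3}]
Take $\eta$ from Theorem \ref{T.2.5} and let $K\equiv1/\eta$, so that $R\equiv e^{\eta N}\ge\kappa^{-1}$. Solutions of \eqref{5.1} satisfy $2\kappa\int_0^\infty\|\nabla\phi\|^2dt\le1$ and $\frac d{dt}\|\nabla\phi\|^2\le C\|\nabla\phi\|^2$. Thus $\|\nabla\phi(j)\|\le C\kappa^{-1/2}$ for $j\ge1$, and
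\begin{equation}\label{5.4}
\|(I-Q_R)\phi(j)\|\le C\kappa^{1/2}.
\end{equation}
Let $e_j\equiv\|\phi(j)\|^2-\|\phi(j+2N)\|^2$. Split $[j,j+2N]$ into at most $L$ intervals with integer endpoints and of length at most $c|\log\kappa|$. The bound $L$ can be chosen independently of $\kappa$. Applying Lemma \ref{L.5.1} on each of them gives
\[
\|\phi(j+2N)-U^{2N}\phi(j)\|\le L\big(e_j^{1/2}+3\kappa^{1/8}\big).
\]
Let $\kappa$ be small, $j\ge1$, and $e_j\le(\eta/2L)^2$. Then this bound and \eqref{5.4} show that $\phi(j)$ satisfies \eqref{2.3}, so \eqref{2.2} holds. Since $\sum_je_j\le2N$, the number of the remaining $j$ is at most $1+2N(2L/\eta)^2\le C\log A$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C.2.4}]
If $\phi_0$ has mean zero and $\|\phi_0\|\le1$, then $P_\chi\phi(j)=0$. So $\phi(j)$ is within $\delta$ of the unit ball of $L^2(S)$ for some $j\le C\log A$. This gives the first inequality. The second holds because $|S|\to0$ by \eqref{4.8}, so the functions in that ball have means tending to zero.
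\end{proof}

Assume now Theorem \ref{T.2.2}(ii). By \eqref{4.8} we have $\lambda\ge\chi$ almost everywhere. The characteristic function of a component is a sum of eigenfunctions of $U$, so $\bbT^2$ is the only component and $P_\chi$ is the projection onto the constants. Theorem \ref{T.2.3} with $\delta=\frac12$ then yields (i), because $\|\phi(t)\|$ is non-increasing.

\section{Proof of Theorem \ref{T.2.2}: Part II}\label{S6}

It remains to show that (i) implies (ii), and that (ii) and (iii) are equivalent. We start by showing that a single slow trajectory is surrounded by a ball of slow trajectories.

\begin{lemma}\label{L.6.1}
Let $f$ be a smooth volume-preserving diffeomorphism of $\bbT^d$ with $d\le3$. Let $\chi>0$, let $N$ be large, and let $M\equiv e^{\chi N}$. If $x\notin\Omega(\chi,N)$, then $\|Df^j\|\le2M$ on $B(x,M^{-5})$ for $0\le j\le N$.
\end{lemma}

\begin{proof}
Let $A_i\equiv Df(f^i(x))$. Since the determinants are $\pm1$, we have $\|Df^i(x)^{-1}\|\le M^2$, and so $\|A_{j-1}\cdots A_i\|\le M^3$ for $i\le j\le N$. Assume the claim for all $i<j$ and let $y\in B(x,M^{-5})$. Then $\dist(f^i(x),f^i(y))\le2M^{-4}$ for $i<j$. The identity
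\[
Df^j(y)=Df^j(x)+\sum_{i<j}A_{j-1}\cdots A_{i+1}\big(Df(f^i(y))-A_i\big)Df^i(y)
\]
now gives $\|Df^j(y)\|\le M+CN\le2M$.
\end{proof}

We also use the comparison estimate from \cite{CKRZ},
\begin{equation}\label{6.1}
\|\phi(t)-U_t\phi_0\|^2\le\frac\kappa2\int_0^t\|\nabla U_s\phi_0\|^2\,ds .
\end{equation}
It holds because the derivative of the left side is at most $2\kappa\|\nabla\phi\|(\|\nabla U_t\phi_0\|-\|\nabla\phi\|)$. We have $\|\nabla U_t\phi_0\|\le e^{Ct}\|\nabla\phi_0\|$, and $H^1$ is dense in $L^2$. So if $T\equiv\lfloor c|\log\kappa|\rfloor$ with $c>0$ small, then for each fixed $\phi_0\in L^2$,
\begin{equation}\label{6.2}
\sup_{t\le T}\|\phi(t)-U_t\phi_0\|\to0\qquad\text{as $\kappa\to0$}.
\end{equation}

\begin{proof}[Proof that {\rm(i)} implies {\rm(ii)}]
Suppose that $U$ has a non-constant eigenfunction $\phi_0$, which we may take to have mean zero. Then $U_T\phi_0$ is a unimodular multiple of $\phi_0$, so \eqref{6.2} can be iterated. It thus holds with $LT$ in place of $T$, for any fixed $L$. This contradicts (i).

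Next, let $N$ be large and $x\notin\Omega(\chi,N)$. Take a mean-zero $\phi_0$ supported in $B(x,M^{-5})$, with $\|\phi_0\|=1$ and $\|\nabla\phi_0\|\le CM^5$. Lemma \ref{L.6.1} gives $\|\nabla U_t\phi_0\|\le CM^7$ for $t\le N$. If $\kappa\le M^{-15}$, then \eqref{6.1} yields
\[
\|\phi(N)-U^N\phi_0\|^2\le CN/M<\tfrac14 .
\]
Thus for $A=M^{15}$ we have $A\tau_A\ge N=(15\chi)^{-1}\log A$. If $\chi$ is small enough, (i) excludes this for all large $N$.
\end{proof}

\begin{proof}[Proof that {\rm(ii)} implies {\rm(iii)}]
A non-empty open set that is not dense has area in $(0,1)$. If it is invariant under $f^k$, then its characteristic function is a sum of eigenfunctions of $U$, one of which is non-constant. This proves the second part of (iii).

Let $B$ be a ball of small radius $\rho$, and let $N$ be the least integer with $e^{-\chi N/4}\le\rho$. Then $B$ contains a square of side $e^{-\chi N/4}$. At each point of this square, one of the two coordinate vectors is stretched by at least $\frac12e^{\chi N}$ at some time $j\le N$. By Fubini's theorem, the square contains a segment $\sigma$ as in Lemma \ref{L.3.2} such that \eqref{3.2} holds for at least half of all $t$. So for some $j\le N\le C|\log\rho|$, the set $f^j(B)$ contains a tame curve of size in $[\eps/3,\eps]$. Its endpoints are at least $\eps/6$ apart. For the remaining radii we take $j=0$ and decrease $\eps_0$.
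\end{proof}

\begin{proof}[Proof that {\rm(iii)} implies {\rm(ii)}]
Take $C$ from Definition \ref{D.2.1} and let $\chi<1/5C$. If $x\notin\Omega(\chi,N)$, then by Lemma \ref{L.6.1} the first $N$ images of the ball $B(x,M^{-5})$ have diameter at most $4M^{-4}$. Since $N>C|\log M^{-5}|$, this is impossible for large $N$. This proves the first part of (ii), and it follows that $|H|=1$.

Each $f^k$ is topologically transitive by (iii). Rodriguez Hertz, Rodriguez Hertz, Tahzibi, and Ures \cite{RRTU} proved that a transitive $C^2$ surface diffeomorphism has at most one ergodic hyperbolic SRB measure. Normalized area on any ergodic component of $f^k$ in $H$ is such a measure. Hence each $f^k$ is ergodic. So $\bbT^2$ is the only component, $f$ is Bernoulli, and $U$ has no non-constant eigenfunctions.
\end{proof}

This completes the proof of Theorem \ref{T.2.2}.

\section{Steady Flows in Three Dimensions}\label{S7}

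For a steady flow on $\bbT^3$ there is a third direction, along the streamlines, which is neither expanded nor contracted. Our argument does not control solutions that oscillate very rapidly in this direction. Averaging in time over an interval of length $h/A$ removes them, however small $h>0$ is. We keep the notation $f=X_1$ and Definition \ref{D.2.1}.

\begin{theorem}\label{T.7.1}
For a smooth, steady, incompressible flow $u$ on $\bbT^3$, the following two properties are equivalent.
\begin{enumerate}
\item[(i)] For any $h,\delta>0$ there is $C$ such that for all large $A$, all $\tau\ge CA^{-1}\log A$, and all mean-zero $\phi_0\in L^2(\bbT^3)$,
\begin{equation}\label{7.1}
\bigg\|\frac Ah\int_\tau^{\tau+h/A}\phi^A(\cdot,t)\,dt\bigg\|\le\delta\|\phi_0\|.
\end{equation}
\item[(ii)] The flow stretches balls in logarithmic time, and $u\cdot\nabla$ has no non-constant eigenfunctions in $L^2(\bbT^3)$.
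\end{enumerate}
\end{theorem}

{\it Remarks.} 1. Stagnation points are allowed. The flow of Jiang and Zhang \cite{JZ} is exponentially mixing and therefore satisfies (ii).
\smallskip

2. Let $\mathcal L\equiv-\Delta+Au\cdot\nabla$ on mean-zero functions, and let $B$ be the operator in \eqref{7.1} with $\delta=\frac12$. Then $I-B=\mathcal L\int_0^{\tau+h/A}\zeta(t)e^{-t\mathcal L}dt$ with $0\le\zeta\le1$. So (ii) implies that the stationary response to a source obeys $\|\mathcal L^{-1}\|\le CA^{-1}\log A$.

\begin{proof}
Let $J_h\equiv h^{-1}\int_0^hU_s\,ds$. The arguments of Section \ref{S6} show, with a cube in place of a square, that balls are stretched in logarithmic time if and only if $\Omega(\chi,N)=\bbT^3$ for some $\chi>0$ and all large $N$.

Assume (i). Let $\phi_0$ be a mean-zero eigenfunction, and choose $h$ with $\|J_h\phi_0\|\ge\frac12\|\phi_0\|$. Iterating \eqref{6.2} as in Section \ref{S6} contradicts \eqref{7.1} with $\delta=\frac14$.

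Next let $x\notin\Omega(\chi,N)$. Take $\psi\ge0$ to be a bump function rescaled to $B(x,M^{-5})$, with $\|\psi\|=1$, and let $\phi_0\equiv J_1\psi$. The support of $\phi_0$ has volume $O(M^{-10})$, so its mean is $o(\|\phi_0\|)$. Also $\|\phi_0\|\ge\|\psi\|_{L^1}\ge cM^{-15/2}$, so Lemma \ref{L.6.1} gives $\|\nabla U_t\phi_0\|\le CM^{15}\|\phi_0\|$ for $t\le N-1$. Since $\psi\ge0$, we have $J_1\phi_0\ge\frac12U_{1/2}\phi_0$. Now take $A=M^{31}$. By \eqref{6.1}, the inequality \eqref{7.1} with $h=1$ and $\delta=\frac14$ fails at $\tau=(N-2)/A$ for $\phi_0$ minus its mean. If $\chi$ is small, (i) excludes this for all large $N$. This proves (ii).

Assume (ii). The flow is weakly mixing, and its Lyapunov exponents are $\lambda,0,-\lambda$ with $\lambda\ge\chi$ almost everywhere. Such a flow is Bernoulli \cite[Section 9]{Pes}, so the functions in (P2) are constant. We claim that
\begin{equation}\label{7.2}
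\|J_h\psi_n\|\to0
\end{equation}
whenever $\|\psi_n\|\le1$, the $\psi_n$ have mean zero, and \eqref{4.2} holds with $N_n\to\infty$ and $\log R_n=o(N_n)$. We repeat the proof of Proposition \ref{P.4.1} for $J_h\psi_n$, with three changes.

First, we apply $J_h$ to $F_n$ and $\tilde F_n$ in \eqref{4.3}. Their Lipschitz constants remain $e^{o(N_n)}$, and now $\|u\cdot\nabla F_n\|\le2/h$.

Second, in Step 1 we take
\[
b_n(x)\equiv\int_0^1\!\!\int_0^1|G_{n,0}(X_s(\sigma_x(t)))-F_n(X_s(x))|^2\,ds\,dt .
\]
We also add $\int_0^1|\partial_sF_n(X_s(x))|^2ds$ inside the parentheses in \eqref{4.5}, and replace $\alpha/3$ by $\alpha/(3+4h^{-2})$. The functions $s\mapsto F_n(X_s(x_n))/c_n$ are then bounded in $H^1(0,1)$ and equal to 1 at $s=0$. So they are at least $\frac12$ on a fixed interval $[0,s_0]$. Hence the bound in \eqref{4.6} holds for
\[
D_n(t)\equiv\int_0^{s_0}\Big(\frac12-\frac{G_{n,0}(X_s(\sigma_n(t)))}{c_n}\Big)_+^2ds .
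\]

Third, we apply (P1) to a surface. The backward iterates of the limiting curve $\gamma$ shrink to points, so $\gamma$ contains at most one stagnation point. At any other regular point of $\gamma$, the vector $u$ has bounded forward and backward iterates, and so has exponent zero. The vector $\gamma'$ has a positive exponent, and the third exponent is negative. The maps $X_s$ commute with $g$ and preserve these properties. Hence $(s,t)\mapsto X_s(\gamma(t))$, restricted to a small disc in $(0,s_0)\times(0,1)$, is an embedding $\Sigma$ satisfying the hypothesis of (P1). For $\Sigma'$ we take the corresponding restrictions of $X_s(\gamma_n(t))$. Step 3 then shows that $\int_WG_n$ stays away from zero. Step 4 shows that the weak limit of $G_n$ is constant, and so equal to zero. This proves \eqref{7.2}.

It follows that there is $\eta>0$ such that any mean-zero $\psi$ satisfying the hypotheses of Theorem \ref{T.2.5} has $\|J_h\psi\|\le\delta/2$. Let $\|\phi_0\|=1$. The proof of Theorem \ref{T.2.3} provides $j\le C\log A$ such that $\phi(j)$ satisfies these hypotheses and $e_j\le(\delta/4)^2$. By Lemma \ref{L.5.1}, we also have $\|\phi(j+s)-U_s\phi(j)\|\le\delta/2$ for $0\le s\le h$ and large $A$. Thus \eqref{7.1} holds at $\tau=j/A$. Since the flow is steady, the time average in \eqref{7.1} solves \eqref{1.1} as a function of $\tau$. Its norm is therefore non-increasing, and (i) follows.
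\end{proof}

We do not know what must be added to (ii) to characterize the steady flows on $\bbT^3$ that satisfy \eqref{1.3} itself.

\end{document}
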